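\documentclass[preprint]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Prb}{\mathrm{Pr}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\obs}{\mathsf{obs}}

\begin{document}

\begin{frontmatter}
\title{Pure Strategies in POMDPs without Integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider partially observable Markov decision processes (POMDPs) with
countably many states and Borel objectives. Chatterjee, Doyen, Gimbert and
Henzinger showed that for every randomized strategy there is a pure strategy
that wins with at least the same probability. Their proof, like the shorter
one through Kuhn's theorem, integrates over an uncountable family of pure
strategies. We present a short proof of the full statement that fixes one
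action at a time. It uses only the definition of the probability of an event
and series of nonnegative numbers.
\end{abstract}
\end{frontmatter}

\section{Introduction}

\noindent{\bf POMDPs and strategies.}
In a POMDP a single player chooses actions for infinitely many rounds. The
state changes at random, and the player sees only an observation of it. She
wins if the sequence of states lies in a given Borel set, the
\emph{objective}. Given what she has seen so far, (a)~a \emph{pure} strategy
prescribes an action, and (b)~a \emph{randomized} strategy prescribes a
distribution over actions.

\smallskip\noindent{\bf Randomness in strategies.}
Chatterjee, Doyen, Gimbert and Henzinger~\cite{CDGH} determined the classes
of games on graphs in which randomness can be dispensed with. Their main
theorem on strategies \cite[Lemma~1 and Theorem~7]{CDGH} (see
also~\cite{Gim09}) states that in a POMDP every randomized strategy~$\sigma$
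is matched or beaten by a pure one. No error term is lost, so the theorem
applies to optimal and almost-sure winning strategies as well as to values.
This is the theorem we reprove. The gadget reductions of~\cite{CDGH}, which
remove randomness from transition functions, are independent of it and are
not treated here.

\smallskip\noindent{\bf Previous proofs.}
All proofs that we know for general objectives~$\varphi$ express the winning
probability of $\sigma$ as an average over pure strategies~$\tau$:
\[
\Prb^{\sigma}(\varphi)=\int \Prb^{\tau}(\varphi)\,d\nu(\tau).
\]
This representation goes back to Kuhn~\cite{Kuhn} for finite games and to
Aumann~\cite{Aumann} for infinite ones. For decision processes see
Feinberg~\cite{Fei82,Fei96} and Yu~\cite[Theorem~3.2]{Yu}, and for
POMDPs with several objectives see Main and Randour~\cite{MR}.
In~\cite{CDGH} it is obtained from two sequences of uniform random numbers and
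Fubini's theorem. The shortest derivation that we know has four steps:
(a)~construct the product measure $\nu$ that draws an independent action for
each observation history;
(b)~show by a monotone class argument that $\tau\mapsto\Prb^\tau(B)$ is
measurable for all Borel sets~$B$;
(c)~show by monotone convergence that its integral is a measure in~$B$; and
(d)~evaluate this measure on cylinders and identify it with $\Prb^\sigma$ by
uniqueness of extension.

\smallskip\noindent{\bf Contribution.}
We show that the representation, and with it all four steps, can be avoided.
The proof has two parts.
\begin{enumerate}
\item \emph{Fixing one action at a time.}
Cover the losing plays by cylinders and add up the probabilities of these
cylinders. The random choices of $\sigma$ can be replaced by actions, one
after the other, without increasing the sum. This proves the theorem up to an
arbitrarily small error.
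\item \emph{Removing the error.}
Take a sequence of covers with summable errors, and apply the same procedure
to the sum of the errors. The sum stays finite, so the errors of the resulting
pure strategy tend to zero.
\end{enumerate}
There is no auxiliary probability space, no measurability to check, and no
integral. No compactness or determinacy theorem is used in their place.

\smallskip\noindent{\bf Related techniques.}
The first part is the method of conditional expectations of Erd\H{o}s and
Selfridge~\cite{ES}, with a pessimistic estimator in the sense of
Raghavan~\cite{Rag}, run for infinitely many steps. Its outcome
(Lemma~\ref{lem:pure}) is an elementary analogue of Bauer's minimum
principle~\cite{Bauer}. Approximating Borel objectives by open or closed sets
is a familiar tool in infinite games, see e.g.~\cite{AFPS}. For a losing set
of probability zero, adding up the covers is the usual Borel--Cantelli device.
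What we add is the use of the summed errors as a single estimator, which gives
the exact inequality for every losing probability. We have not found this
argument in the literature.

\section{Definitions}
In this section we recall the model of~\cite{CDGH}. For a countable set $X$,
let $\dist(X)$ be the set of probability distributions on~$X$.

\smallskip\noindent{\bf POMDPs.}
A \emph{POMDP} $G=\langle S,A,\delta,\Obs\rangle$ consists of a countable set
$S$ of states, a finite nonempty set $A$ of actions, a transition function
$\delta:S\times A\to\dist(S)$, and a partition $\Obs$ of $S$ into
observations. The observation containing $s$ is written $\obs(s)$. We fix an
initial state $s_*$ and omit it from the notation.

\smallskip\noindent{\em Plays and objectives.}
A \emph{play} is an infinite sequence $s_0a_0s_1a_1\ldots$ of states and
actions with $s_0=s_*$. (Plays that use a transition of probability zero form
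a null set, so we need not exclude them.) A \emph{history} is a prefix
$h=s_0a_0\ldots s_n$ of a play, and its \emph{cylinder} is the set of plays
that extend it. There are countably many histories. An \emph{objective} is a
Borel set $\varphi\subseteq S^\omega$. We identify it with the Borel set of
plays whose sequence of states is in~$\varphi$.

\smallskip\noindent{\em Strategies.}
After the history $h$ the player has seen
$\obs(h)=\obs(s_0)\,a_0\ldots\obs(s_n)$, which belongs to the countable set
$W=\Obs(A\Obs)^*$. An \emph{observation-based strategy}, or just
\emph{strategy}, is a function $\sigma:W\to\dist(A)$. It is \emph{pure} if each
$\sigma(w)$ is concentrated on one action. We write $\Sigma$ for the set of
strategies and $\Sigma^P$ for the set of pure strategies. The strategy
$\sigma[w\mapsto a]$ plays $a$ with probability~1 at $w$ and agrees with
$\sigma$ elsewhere. We write $\sigma_k\to\sigma$ if for each $w\in W$ we have
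$\sigma_k(w)=\sigma(w)$ for all large enough~$k$.

\smallskip\noindent{\em Probabilities.}
Under a strategy $\sigma$, the cylinder of $h=s_0a_0\ldots s_n$ has probability
\begin{equation}\label{eq:cyl}
\Prb^\sigma(h)=\prod_{i=0}^{n-1}\sigma(w_i)(a_i)\cdot\delta(s_i,a_i)(s_{i+1}),
\qquad\text{where } w_i=\obs(s_0a_0\ldots s_i).
\end{equation}
A set $H$ of histories \emph{covers} a set $B$ of plays if every play in $B$
has a prefix in~$H$. The probability of a Borel set $B$ is
\begin{equation}\label{eq:outer}
\Prb^\sigma(B)=\inf\Big\{\sum_{h\in H}\Prb^\sigma(h)\;\Big|\;
H\text{ covers }B\Big\}.
\end{equation}
This is the usual measure on plays, as given by Carath\'eodory's construction.
Indeed, the unique extension of a probability measure from a field to the
generated sigma-field assigns to $B$ the infimum of the total mass of
countable covers of $B$ by members of the field~\cite[Section~3]{Bil}. Here
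the field consists of the sets determined by a prefix of bounded length, and
each of these is a countable disjoint union of cylinders.

A strategy $\sigma$ is \emph{optimal} for $\varphi$ if it maximizes
$\Prb^\sigma(\varphi)$ over $\Sigma$. It is \emph{almost-sure winning} if
$\Prb^\sigma(\varphi)=1$, and \emph{positive winning} if
$\Prb^\sigma(\varphi)>0$.

\section{Removing Randomness from Strategies}
In this section we prove two short lemmas and then the theorem. An example
shows first that actions cannot be fixed by looking at the losing probability
itself.

\begin{example}\label{ex:buchi}
Let $S=A=\{0,1\}$, let action $a$ always lead to state $a$, and let the
objective be to visit state~1 infinitely often. Playing uniformly at random
loses with probability~0, and this remains true after any finite number of
choices have been set to action~0. Once all of them are set to action~0, the
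strategy loses with probability~1.
\end{example}

We therefore work with quantities that cannot jump up in the limit. Call a
function $f:\Sigma\to[0,\infty]$ a \emph{potential} if, with the convention
$0\cdot\infty=0$,
\begin{itemize}
\item[(P1)] $f(\sigma)=\sum_{a\in A}\sigma(w)(a)\cdot f(\sigma[w\mapsto a])$
for all $\sigma\in\Sigma$ and $w\in W$; and
\item[(P2)] $f(\sigma)\le\liminf_k f(\sigma_k)$ whenever $\sigma_k\to\sigma$.
\end{itemize}

\begin{lemma}\label{lem:closure}
The following functions are potentials:
(a)~$\sigma\mapsto\Prb^\sigma(h)$, for each history~$h$;
(b)~every countable sum of potentials; and
(c)~$f-p$, for a potential $f$ and a real number $p$ such that $f\ge p$
on~$\Sigma$.
\end{lemma}

\begin{proof}
(a) The words $w_i$ in~\eqref{eq:cyl} have different lengths, so at most one
factor depends on $\sigma(w)$. The product is thus constant or linear in
$\sigma(w)$, which gives~(P1). It has finitely many factors, so
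$\sigma_k\to\sigma$ implies $\Prb^{\sigma_k}(h)=\Prb^\sigma(h)$ for large~$k$,
which gives~(P2).

(b) Let $f=\sum_i f_i$. Adding the identities (P1) for the $f_i$ gives (P1)
for~$f$. If $\sigma_k\to\sigma$, then for every $m$,
\[
\sum_{i\le m}f_i(\sigma)\;\le\;\liminf_k\sum_{i\le m}f_i(\sigma_k)
\;\le\;\liminf_k f(\sigma_k),
\]
and letting $m\to\infty$ gives~(P2).

(c) Subtract $p$ from both sides of (P1) and (P2), using
$\sum_a\sigma(w)(a)=1$.
\end{proof}

\begin{lemma}\label{lem:pure}
For every potential $f$ and every strategy $\sigma$, there is a pure strategy
$\tau$ with $f(\tau)\le f(\sigma)$.
\end{lemma}

\begin{proof}
List $W$ as $v_1,v_2,\ldots$ and let $\sigma_0=\sigma$. An average is at least
its smallest term. Hence by~(P1) we can choose, for $k=1,2,\ldots$ in turn, an
action $b_k$ such that $\sigma_k=\sigma_{k-1}[v_k\mapsto b_k]$ satisfies
$f(\sigma_k)\le f(\sigma_{k-1})$. Let $\tau$ be the pure strategy that plays
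$b_k$ at $v_k$ for all~$k$. Then $\sigma_k\to\tau$, and (P2) gives
$f(\tau)\le\liminf_k f(\sigma_k)\le f(\sigma)$.
\end{proof}

\begin{theorem}[\cite{CDGH}]\label{thm:main}
Consider a POMDP with countable state space, an initial state, and a Borel
objective~$\varphi$. For every $\sigma\in\Sigma$ there is $\tau\in\Sigma^P$
with $\Prb^\tau(\varphi)\ge\Prb^\sigma(\varphi)$. In particular:
\begin{enumerate}
\item $\sup_{\sigma\in\Sigma}\Prb^\sigma(\varphi)
      =\sup_{\tau\in\Sigma^P}\Prb^\tau(\varphi)$.
\item Optimal, almost-sure winning, and positive winning strategies can be
chosen pure whenever they exist.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B$ be the set of plays outside $\varphi$, and let $p=\Prb^\sigma(B)$. We
look for a pure strategy $\tau$ with $\Prb^\tau(B)\le p$.
By~\eqref{eq:outer}, for each $n\ge1$ there is a cover $H_n$ of $B$ such that
the function $f_n(\pi)=\sum_{h\in H_n}\Prb^\pi(h)$ satisfies
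\[
f_n(\sigma)\le p+2^{-n}.
\]
Each $f_n$ is a potential by Lemma~\ref{lem:closure}. Being a cover does not
depend on the strategy, so~\eqref{eq:outer} also gives
$\Prb^\pi(B)\le f_n(\pi)$ for all $\pi\in\Sigma$.

\smallskip\noindent\emph{Case 1: $f_n(\pi)<p$ for some $n$ and some
$\pi\in\Sigma$.}
Lemma~\ref{lem:pure} gives a pure $\tau$ with
$\Prb^\tau(B)\le f_n(\tau)\le f_n(\pi)<p$.

\smallskip\noindent\emph{Case 2: $f_n\ge p$ on $\Sigma$ for all $n$.}
Then $\sum_{n}(f_n-p)$ is a potential by Lemma~\ref{lem:closure}, and
Lemma~\ref{lem:pure} gives a pure $\tau$ with
\[
\sum_{n\ge1}\big(f_n(\tau)-p\big)\;\le\;\sum_{n\ge1}\big(f_n(\sigma)-p\big)
\;\le\;1.
\]
The terms of a convergent series tend to~0, so
$\Prb^\tau(B)\le\lim_n f_n(\tau)=p$.

\smallskip
This proves the inequality. Item~1 follows since $\Sigma^P\subseteq\Sigma$.
Item~2 follows since each of the three properties is preserved when the
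winning probability does not decrease.
\end{proof}

\begin{remark}[Role of the observations]
We used only that $W$ is countable and that the words $w_i$
in~\eqref{eq:cyl} are pairwise distinct. The same proof therefore applies if
the player does not see her own actions, or if she knows only the round number
and the current observation. Without distinctness the statement fails. If a
player must use the same distribution in two rounds, and wins by playing $0$
and then~$1$, then a fair coin wins with probability $\frac14$ and both pure
strategies lose (see e.g.~\cite{CDH10}).
\end{remark}

\section{Conclusion}
We have proved that pure strategies suffice in POMDPs, in the full generality
of~\cite{CDGH}, by a greedy choice of actions guided by one series. The
consequences drawn there, including the undecidability results for randomized
strategies, depend only on the statement of Theorem~\ref{thm:main}. The
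integral representation remains useful for other purposes: it decomposes the
whole measure $\Prb^\sigma$, and it extends to uncountable state spaces. It
is not needed to find a pure strategy that does as well as a given randomized
one in a countable POMDP.

\end{document}
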